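\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{parskip,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclarePairedDelimiter{\set}{\{}{\}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}

\title{A short proof of the four regimes of partial shattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_k(n,t)$ be the least number of permutations of $\set{1,\dots,n}$ that together put every set of $k$ elements in at least $t$ different orders. Gir\~ao, Michel, and Tamitegama answered a question of F\"uredi by finding, for each $k \ge 4$, ranges of $t$ in which $f_k(n,t)$ is $\Theta(1)$, $\Theta(\log\log n)$, $\Theta(\sqrt{\log n})$, and $\Theta(\log n)$.

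We give a short, self-contained proof of their theorem. For the lower bounds, a cake-cutting argument replaces their Ramsey theorem for binary trees. For the upper bounds, we reduce the regime $\Theta(\sqrt{\log n})$ to the case $k=4$, where it is enough to compare three pairs of words. The reduction also slightly extends this regime when $k-1$ is a power of two.
\end{abstract}

\section{Introduction}

A set $X \subseteq [n] = \set{1,\dots,n}$ is \emph{$t$-shattered} by a family $\cP$ of permutations of $[n]$ if the members of $\cP$ arrange $X$ in at least $t$ different orders, and it is \emph{shattered} if all $\abs{X}!$ orders occur. We are interested in the following problem, for fixed $k$ and $t$ and large $n$.
\begin{quote}
How large is $f_k(n,t)$, the least size of a family by which every $k$-element subset of $[n]$ is $t$-shattered?
\end{quote}

The subject goes back to Spencer~\cite{Spencer}, who proved that $f_k(n,k!) = \Theta(\log n)$ for $k \ge 3$. Johnson and Wickes~\cite{JW} extended this estimate to all $t > 2(k-1)!$. Using a construction of Hajnal and Spencer~\cite{Spencer}, they also obtained $f_k(n,t) = \Theta(\log\log n)$ for $3 \le t \le k$. F\"uredi~\cite{Furedi} had asked, for a wider class of problems, whether any growth rate besides $1$, $\log\log n$, and $\log n$ can occur, and Johnson and Wickes showed that $f_3(n,t)$ has no other.

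Gir\~ao, Michel, and Tamitegama~\cite{GMT} discovered that the rate $\sqrt{\log n}$ occurs for every $k \ge 4$. Our purpose is to give a simpler proof of their classification, which we obtain in the following form.

\begin{theorem}\label{thm:main}
Fix $k \ge 4$ and put $h = \ceil{\log_2 k}$. Then
\[
f_k(n,t) = \begin{cases}
t & \text{if } t \le 2, \\
\Theta(\log\log n) & \text{if } 3 \le t \le 2^h, \\
\Theta(\sqrt{\log n}) & \text{if } 2^h < t \le 2^h+4, \\
\Theta(\log n) & \text{if } 2^{k-1} < t \le k!.
\end{cases}
\]
\end{theorem}

In~\cite{GMT} the third range ends at $\min\set{2k, 2^h+4}$. So Theorem~\ref{thm:main} contains their result, and it covers two further values of $t$ whenever $k-1$ is a power of two. For instance, $f_5(n,11)$ and $f_5(n,12)$ are both $\Theta(\sqrt{\log n})$.

As in~\cite{GMT}, the work lies in four bounds. We state them with $k$ and $h$ as above, starting with the lower bounds.

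\begin{theorem}\label{thm:lblog}
If $t > 2^{k-1}$, then $f_k(n,t) = \Omega(\log n)$.
\end{theorem}

\begin{theorem}\label{thm:lbsqrt}
If $t > 2^h$, then $f_k(n,t) = \Omega(\sqrt{\log n})$.
\end{theorem}

The original proofs start from two large sets which no permutation in the family interleaves. For Theorem~\ref{thm:lbsqrt}, such pairs are nested to form a binary tree, the tree is coloured, and a Ramsey theorem supplies a subdivided subtree with monochromatic layers. We instead produce any prescribed number of non-interleaved sets at once. The trees then disappear, and each theorem follows from a direct induction.

\begin{theorem}\label{thm:ubloglog}
If $t \le 2^h$, then $f_k(n,t) = \cO(\log\log n)$.
\end{theorem}

\begin{theorem}\label{thm:ubsqrt}
If $t \le 2^h+4$, then $f_k(n,t) = \cO(\sqrt{\log n})$.
\end{theorem}

Here we use the same types of permutations as~\cite{GMT}, and the saving is in the analysis. That paper treats $k$-sets of words over a large alphabet by a recursive decomposition, a product bound, and a structural description of the sets for which this bound is small. We avoid all three. Over two letters, Theorem~\ref{thm:ubloglog} is almost immediate, and every $k$-set with fewer than $2^{h+1}$ orders contains four elements with only four orders. It is therefore enough to add a family that $8$-shatters all $4$-sets, and a large alphabet is needed only for this special case.

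Section~\ref{sec:lower} contains the lower bounds and Section~\ref{sec:upper} the upper bounds. We include the two earlier bounds that Theorem~\ref{thm:main} also needs, so the only result quoted without proof is the Erd\H{o}s--Szekeres theorem. Section~\ref{sec:open} records what is left open.

\textbf{Notation.} We view permutations as linear orders. Throughout, $k \ge 4$ is fixed and $h = \ceil{\log_2 k}$. Implicit constants may depend on $k$, and we do not optimise them.

\section{Lower bounds}\label{sec:lower}

In this section $\cP$ is a family of $m$ permutations of $[n]$. Following~\cite{GMT}, we call two disjoint sets \emph{$\cP$-ordered} if every member of $\cP$ places one of them entirely before the other. The case $r=2$ of the next lemma is from~\cite{GMT}. Our proof is the moving-knife procedure of Dubins and Spanier~\cite{DS}. Fox and Pham~\cite{FP} have used cake cutting for a related statement about several partial orders.

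\begin{lemma}\label{lem:knife}
Let $r$ and $N$ be positive integers. Every subset of $[n]$ with at least $r^{m+1}N$ elements contains $r$ pairwise $\cP$-ordered sets of size $N$.
\end{lemma}

\begin{proof}
Start with any $r$ disjoint subsets of size $r^mN$. We handle the $m$ permutations in turn, each time shrinking the sets by a factor of $r$.

Suppose that the current sets have size $rM$, and read through the next permutation from left to right in $r$ rounds. A round ends as soon as it has read $M$ elements from one of the sets still in play. That set is replaced by these $M$ elements and leaves play. A round reads at most $M$ elements from each set in play, so all $r$ rounds can be completed. The new sets come from different rounds, so this permutation does not interleave them. Later shrinking preserves this property.
\end{proof}

Both lower bounds come from enlarging a set while at most doubling its number of orders. In the first we add a single element, as in~\cite{GMT}.

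\begin{proof}[Proof of Theorem~\ref{thm:lblog}]
We show by induction on $j \ge 0$ that every subset of $[n]$ of size at least $2^{(m+1)j}$ contains $j+1$ elements on which $\cP$ induces at most $2^j$ orders. This is clear for $j=0$.

To pass from $j$ to $j+1$, use Lemma~\ref{lem:knife} to find $\cP$-ordered subsets $A$ and $B$ of size $2^{(m+1)j}$. Take $Y \subseteq A$ from the induction hypothesis and add any element of $B$. This element always comes before or after all of $Y$, so the number of orders at most doubles.

Taking $j=k-1$, we see that if $\cP$ $t$-shatters every $k$-set for some $t > 2^{k-1}$, then $n < 2^{(m+1)(k-1)}$. Hence $m = \Omega(\log n)$.
\end{proof}

In the second we add a whole copy of the set, on which every permutation behaves as it does on the original. Such synchronised copies also underlie the proof in~\cite{GMT}. With Lemma~\ref{lem:knife}, the pigeonhole principle finds them directly.

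\begin{proof}[Proof of Theorem~\ref{thm:lbsqrt}]
Let $r = (k!)^{m+1}$. We show by induction on $0 \le j \le h$ that every subset of $[n]$ of size at least $r^{(m+1)j}$ contains $2^j$ elements on which $\cP$ induces at most $2^j$ orders. Again, this is clear for $j=0$.

To pass from $j<h$ to $j+1$, use Lemma~\ref{lem:knife} to find $r$ pairwise $\cP$-ordered subsets of size $r^{(m+1)j}$. In each of them, take $2^j$ elements from the induction hypothesis and number them $1,\dots,2^j$. On each numbered set, $\cP$ induces a list of $m$ permutations of $[2^j]$. As $2^j<k$, there are at most $(k!)^m<r$ possible lists, so two of the numbered sets, $Y$ and $Y'$, have the same list. For $\rho \in \cP$, the order of $Y$ in $\rho$ now determines that of $Y'$, and it only remains to specify which of the two sets comes first. So $\cP$ induces at most $2^{j+1}$ orders on $Y \cup Y'$, completing the induction.

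For $j=h$ we obtain $2^h \ge k$ elements, and any $k$ of them have at most $2^h$ orders. Thus, if $\cP$ $t$-shatters every $k$-set for some $t > 2^h$, then $n < r^{(m+1)h} = (k!)^{h(m+1)^2}$. Hence $m = \Omega(\sqrt{\log n})$.
\end{proof}

We also recall the argument of Johnson and Wickes~\cite{JW} for $t \ge 3$. By the Erd\H{o}s--Szekeres theorem~\cite{ES}, any sequence of $s^2$ distinct numbers has a monotone subsequence of length $s$. If $n \ge k^{2^m}$, applying this once for each member of $\cP$ leaves $k$ elements on which every member is increasing or decreasing. These elements have at most two orders, so
\begin{equation}\label{eq:ES}
f_k(n,t) > \log_2\log_k n \qquad \text{for } t \ge 3.
\end{equation}

\section{Upper bounds}\label{sec:upper}

We begin with Spencer's probabilistic bound~\cite{Spencer}.

\begin{lemma}\label{lem:random}
For fixed $s$, every set of size $N \ge 2$ has a family of $\cO(\log N)$ permutations that shatters all of its subsets of size at most $s$.
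\end{lemma}

\begin{proof}
We may assume that $s \le N$. Choose $m$ permutations independently and uniformly at random. The probability that some sequence of $s$ distinct elements appears in order in none of them is at most $N^s e^{-m/s!}$. This is less than $1$ once $m > s \cdot s! \ln N$.
\end{proof}

Next we set up lexicographic permutations, versions of which appear in~\cite{Spencer,JW,GMT}. Write $<$ for the usual lexicographic order on the set of words $[b]^d$, where $b \ge 2$. If two words $x$ and $y$ first differ at position $i$, define their \emph{label} to be
\[
e(x,y) = \set{(i,x_i),(i,y_i)},
\]
which we regard as an edge on the vertex set $V = [d] \times [b]$. (Such labels also occur in Mubayi's edge-colouring~\cite{Mubayi}.) A permutation $\tau$ of $V$ orders the alphabet at each position, and so defines a lexicographic permutation of $[b]^d$: with $i$ as above, $x$ precedes $y$ exactly when $(i,x_i)$ precedes $(i,y_i)$ in $\tau$.

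Apply Lemma~\ref{lem:random} to $V$ with $s=2k$, and let $\cL = \cL(b,d)$ consist of the resulting lexicographic permutations. Then $\abs{\cL} = \cO(\log(bd))$. We need two facts about $\cL$. The first provides many orders when there are many labels.

\begin{lemma}\label{lem:forest}
If $X \subseteq [b]^d$ contains $\ell \le k$ pairs whose labels are distinct and form a forest, then $X$ is $2^\ell$-shattered by $\cL$.
\end{lemma}

\begin{proof}
The forest has at most $2k$ vertices. Each of its $2^\ell$ orientations is acyclic, so it agrees with some order of these vertices, and hence with one of the chosen permutations of $V$. Thus $\cL$ orders the $\ell$ pairs in all $2^\ell$ possible ways.
\end{proof}

The second describes the effect of a repeated label.

\begin{lemma}\label{lem:repeat}
Suppose that $x < x' \le y < y'$ and that $e(x,x') = e(y,y')$ is a label at position $i$. Then $x_i = y_i < x'_i = y'_i$, the four words are distinct, and the orders that $\cL$ induces on them are exactly
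\begin{equation}\label{eq:four}
(x,x',y,y'), \qquad (x',x,y',y), \qquad (y,y',x,x'), \qquad (y',y,x',x).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion restates the equality of the labels. Since $x' \le y$ but $x'_i > y_i$, the words $x'$ and $y$ first differ at some position $j<i$. Now $x$ and $x'$ agree before position $i$, as do $y$ and $y'$. So all four words agree before position $j$, and $x_j = x'_j < y_j = y'_j$. Consequently, a lexicographic permutation places one of $\set{x,x'}$ and $\set{y,y'}$ entirely before the other. It also puts $x$ before $x'$ exactly when it puts $y$ before $y'$. This leaves only the orders in~\eqref{eq:four}. All of them occur, by Lemma~\ref{lem:forest} applied to the disjoint edges $e(x,x')$ and $e(x',y)$.
\end{proof}

Over two letters there is only one label at each position, and so any set of labels is a matching.

\begin{proof}[Proof of Theorem~\ref{thm:ubloglog}]
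Let $d = \ceil{\log_2 n}$, view $[n]$ as a subset of $[2]^d$, and let $\cP$ be the restriction of $\cL(2,d)$ to $[n]$. Then $\abs{\cP} = \cO(\log\log n)$. Given a $k$-set $X$, let $I$ be the set of positions at which some pair in $X$ first differs. The words of $X$ remain distinct when restricted to $I$, so $2^{\abs{I}} \ge k$. Hence the pairs in $X$ have $\abs{I} \ge h$ different labels. These form a matching, so $X$ is $2^h$-shattered by Lemma~\ref{lem:forest}.
\end{proof}

For Theorem~\ref{thm:ubsqrt} we first treat sets of size four, using the families $\cQ_i$ introduced in~\cite{GMT}.

\begin{lemma}\label{lem:four}
We have $f_4(n,8) = \cO(\sqrt{\log n})$.
\end{lemma}

\begin{proof}
Let $d = \ceil{\sqrt{\log_2 n}}$ and $b = 2^d$, so that $b^d \ge n$. For $i \in [d]$, let $\cQ_i$ consist of the four permutations of $[b]^d$ that sort the words by their $i$th letter, increasingly or decreasingly, and break ties by $<$ or by its reverse. The family $\cL(b,d) \cup \cQ_1 \cup \dots \cup \cQ_d$ has size $\cO(d)$. We check that it $8$-shatters any four words $u<v<w<z$ by looking at the labels $e(u,v)$, $e(v,w)$, and $e(w,z)$.

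Suppose that these labels are distinct. They could form a triangle only if they all had the same position $i$, but then $u_i<v_i<w_i<z_i$ and they form a path. So they form a forest, and Lemma~\ref{lem:forest} gives eight orders.

If two of the labels coincide, then Lemma~\ref{lem:repeat} applies. In its notation, our four words are $x<x'<y<y'$ with $x_i=y_i<x'_i=y'_i$, and $\cL(b,d)$ induces the four orders in~\eqref{eq:four}. The family $\cQ_i$ induces four others, namely
\[
(x,y,x',y'), \qquad (y,x,y',x'), \qquad (x',y',x,y), \qquad (y',x',y,x). \qedhere
\]
\end{proof}

For general $k$ we simply take the union of the last two constructions.

\begin{proof}[Proof of Theorem~\ref{thm:ubsqrt}]
View $[n]$ as a set of binary words and take $\cP$ as in the proof of Theorem~\ref{thm:ubloglog}. By Lemma~\ref{lem:four}, some family $\cR$ of $\cO(\sqrt{\log n})$ permutations of $[n]$ $8$-shatters every $4$-set. We show that $\cP \cup \cR$ induces at least $2^h+4$ orders on every $k$-set $X$. Note that $2 \le h \le k-2$, because $4 \le k \le 2^{k-2}$.

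If the pairs in $X$ have at least $h+1$ different labels, then $\cP$ alone induces at least $2^{h+1} \ge 2^h+4$ orders, by Lemma~\ref{lem:forest}. Otherwise, two of the $k-1>h$ pairs that are consecutive in $X$ under $<$ share a label. Lemma~\ref{lem:repeat} then gives a $4$-set $Y \subseteq X$ on which $\cP$ induces only four orders. So $\cR$ induces at least four orders on $Y$, and hence on $X$, that $\cP$ does not. Together with the at least $2^h$ orders that $\cP$ induces on $X$, this makes at least $2^h+4$.
\end{proof}

It remains to collect the bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At least $t$ permutations are always necessary. One permutation suffices for $t=1$, and a permutation together with its reverse suffices for $t=2$. The second range follows from~\eqref{eq:ES} and Theorem~\ref{thm:ubloglog}, the third from Theorems~\ref{thm:lbsqrt} and~\ref{thm:ubsqrt}, and the fourth from Theorem~\ref{thm:lblog} and Lemma~\ref{lem:random}.
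\end{proof}

\section{Open Problems}\label{sec:open}

Theorem~\ref{thm:main} does not determine the order of $f_k(n,t)$ for $2^h+4 < t \le 2^{k-1}$. In this range, Gir\~ao, Michel, and Tamitegama~\cite{GMT} conjecture that $f_k(n,t) = o(\log n)$, and they ask whether any further growth rate occurs.

In the proof of Theorem~\ref{thm:ubsqrt}, the only $k$-sets that can have fewer than $2^{h+1}$ orders are those with exactly $h$ labels in the binary encoding. This suggests a first step.

\begin{question}
Is $f_k(n,2^{h+1}) = \cO(\sqrt{\log n})$ for every $k \ge 5$?
\end{question}

A positive answer for $k=5$ would cover the values $13 \le t \le 16$, and so complete the classification for sets of size five.

\end{document}
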